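\documentclass{amsproc}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\lra}{\longrightarrow}
\newcommand{\smin}{\smallsetminus}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\JJ}{\mathbb J}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\tL}{\widetilde L}
\newcommand{\tM}{\widetilde M}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\hofiber}{hofiber}
\DeclareMathOperator{\conn}{conn}
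\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cross}{cr}

\begin{document}

\title{Occupants in manifolds: the exact connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a closed submanifold of a smooth manifold $M$, of positive dimension and of codimension at least $2$. Tillmann and Weiss approximate $M\smin L$ by a homotopy limit of the spaces $M\smin S$, where $S\subset L$ has at most $j$ elements. We determine the exact connectivity of this approximation for all such $M$ and $L$ and for every $j$.
\end{abstract}

\maketitle

\section{A bounded number of occupants}

\subsection{Formulation of the problem}
Let $M$ be a connected smooth manifold of dimension $m$ and let $L\subset M$ be a nonempty compact smooth submanifold of dimension $\ell\ge1$. Neither has boundary. Throughout, the codimension $c=m-\ell$ is at least $2$.

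Give $L$ a Riemannian metric. Following \cite[\S1.1]{TW}, let $\sP j(L)$ be the topological poset of unions $V$ of at most $j$ open geodesic balls in $L$ whose closures are disjoint embedded disks, and put $\Phi(V)=M\smin V$. The inclusions $M\smin L\to\Phi(V)$ give a map
\[ \eta_j\colon M\smin L\lra \holim\,\Phi|_{\sP j(L)}. \]
Write $\conn(f)$ for the supremum of the integers $d$ such that a map $f$ is $d$-connected. The main theorem of Tillmann and Weiss \cite[Thm.~1.1.1]{TW} says that for $c\ge3$
\[ \conn(\eta_j)\ \ge\ \beta_j:=1+(j+1)(c-2), \]
and that one obtains a weak equivalence if the number of occupants is unrestricted. This leaves two questions.
\begin{itemize}
\item[-] What is the true value of $\conn(\eta_j)$?
\item[-] Can $\conn(\eta_j)$ tend to infinity with $j$ when $c=2$, for instance if $L$ is unknotted?
\end{itemize}

The answer involves two further quantities. For the first, choose a small normal disk to $L$ and a point $b$ on its boundary. Let
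\[ X=\hofiber_b\,[\,M\smin L\to M\,]. \]
The disk determines a \emph{meridian} $\iota\colon S^{c-1}\to X$. Define $q\in\{0,1,\dots,\infty\}$ by
\[ \conn(\iota)=c-2+q. \]
Let $\tL$ be the preimage of $L$ in the universal cover $\tM$ of $M$. If $c\ge3$, then $q$ is simply the homological connectivity of the pair $(\tM,\tL)$; see lemma~\ref{lem-X}.

The second quantity depends only on $j$ and $c$. For $k\ge1$, with $p$ denoting a prime, put
\[
d_k=\begin{cases}
kc-2a-1 & \text{if $k=p^a$, $a\ge0$, and either $p=2$ or $c$ is even,}\\
k(c-1)-2a & \text{if $k=p^a$, $a\ge1$, and $p$ and $c$ are odd,}\\
k(c-1)-2a-1 & \text{if $k=2p^a$, $a\ge1$, and $p$ and $c$ are odd,}\\
\infty & \text{otherwise,}
\end{cases}
\]
and let $\sigma_j=\min_{k>j}d_k$.

\begin{thm}\label{thm-main}
For every $j\ge0$,
\[ \conn(\eta_j)=\min\{\,\beta_j+q,\ \beta_j+\ell-1,\ \sigma_j\,\}, \]
except in the following two cases, where $\conn(\eta_j)$ is larger by exactly one:
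\begin{itemize}
\item[(a)] $j=2$, $c$ is odd, and $\tL$ is connected and nonorientable;
\item[(b)] $j=2$, $c$ is even, $M$ is $2$-connected, $L\cong S^2$ and $q\ge2$.
\end{itemize}
\end{thm}

To read the formula, note that the finite values of $d_k-\beta_{k-1}$ are $2(k-1-a)$, $k-1-2a$ and $k-2-2a$ respectively. They are nonnegative, and they are at least $k/3$ when $k\ge4$. It follows that
\begin{equation}\label{eqn-sigma}
\begin{aligned}
\sigma_j&=\beta_j && \text{if $j\le1$, or if $j=2$ and $c$ is odd,}\\
\sigma_j&=\beta_j+2 && \text{if $j=3$, or if $j=2$ and $c$ is even,}\\
\sigma_j&\ge\beta_j+(j+1)/3 && \text{if $j\ge3$.}
\end{aligned}
\end{equation}
The theorem and (\ref{eqn-sigma}) give the following.

\begin{cor}
Let $e=\min\{q,\ell-1\}$. Then
\[ \conn(\eta_j)=1+(j+1)(c-2)+e\qquad\text{for all }j\ge3e. \]
If $e=0$, the estimate $\beta_j$ is exact for every $j$. If $e>0$, it is exceeded for every $j\ge3$. In codimension $2$ we have $\conn(\eta_j)\le\ell$ for all $j\ge3$, whatever the embedding. \qed
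\end{cor}

\begin{expl}
For $S^\ell\subset\RR^m$ with $c\ge3$ we have $q=\ell$, and the connectivity is $(j+1)(c-2)+\ell$ for large $j$. For $S^{13}\subset\RR^{17}$ and $j=0,\dots,6$ the connectivities are $3,5,9,11,17,25,25$. The estimates of \cite{TW} are $3,5,7,9,11,13,15$.
\end{expl}

The proof of theorem~\ref{thm-main} is completed in section~\ref{sec-diag}. The plan is to compare $\eta_j$ with the map from $X$ to its $j$-th Goodwillie approximation $P_jX$. That the two approximations are related, but different, is observed in \cite[Rem.~1.3.2]{TW}; see also \cite[\S2.2]{Ti}. We shall see that they agree for about $\ell$ degrees beyond $\beta_j$. The terms $\beta_j+q$ and $\sigma_j$ come from $P_jX$, the latter by way of the calculations of Arone and Mahowald \cite{AM}. The term $\beta_j+\ell-1$ comes from the diagonals in $L^{j+1}$.

The closest later work is that of Tillmann \cite{Ti}, who extends the theorem of \cite{TW} to simplicial complexes of codimension at least $3$, with the same estimate $\beta_j$. Complements of this kind are also studied by Krannich and Kupers \cite{KK}, in the setting of embedding calculus. We know of no earlier determination of $\conn(\eta_j)$.

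\subsection{The homology of the homotopy fiber}
From now on $n=c-1$. When $j$ is fixed, we write $k=j+1$ and $\beta=\beta_j=1+k(n-1)$. A spectrum \emph{begins in degree} $\ge d$ if its homotopy groups vanish below degree $d$. We often use two cancellation rules for maps of connected spaces.
\begin{itemize}
\item[(C1)] If $gf$ is $d$-connected and $g$ is $(d+1)$-connected, then $f$ is $d$-connected.
\item[(C2)] If $gf$ is $(d+1)$-connected and $f$ is $d$-connected, then $g$ is $(d+1)$-connected.
\end{itemize}

Let $Q\to M$ be the path fibration based at $b$, so that $X=Q|_{M\smin L}$. Put $Z=Q|_L$. There is a fibration $Z\to\tL$ with connected fiber $\Omega\tM$. Let $r$ be the supremum of the integers $i$ such that $H_*(\tM,\tL)$ vanishes in degrees $\le i$. Since $Z$ is the homotopy fiber of $\tL\to\tM$ and $\tM$ is simply connected, the relative Serre spectral sequence shows that $r$ is also the lowest degree in which $Z$ has nonzero reduced homology.

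\begin{lem}\label{lem-X}
The space $X$ is $(n-1)$-connected, and the lowest degree in which $H_*(X,S^n)$ is nonzero is $n+r$. Hence $q\le r$, with equality if $n\ge2$. Moreover:
\begin{itemize}
\item[-] If $r=0$, then $H_n(X)$ maps onto $(\ZZ/2)^2$.
\item[-] If $r\ge1$, then $H_n(X)\cong\Lambda$ is generated by $\iota$, where $\Lambda=\ZZ$ if $\tL$ is orientable and $\Lambda=\ZZ/2$ otherwise. In the second case $r=1$. In both cases $H:=H_{n+r}(X,S^n;\Lambda)$ is nonzero if $r<\infty$.
\end{itemize}
\end{lem}

\begin{proof}
General position shows that $X$ is $(n-1)$-connected. Let $\nu$ be the normal bundle of $L$, pulled back to $Z$. As $Q$ is contractible, excision identifies $\Sigma X$ with the Thom space of $\nu$, and $\Sigma\iota$ with the inclusion of a fiber. Therefore
\[ \widetilde H_{n+i}(X)\cong H_i(Z;\ZZ^\nu),\qquad H_{n+i}(X,S^n)\cong H_i(Z,*\,;\ZZ^\nu), \]
where $\ZZ^\nu$ is the orientation system, and similarly mod $2$. Each component of $Z$ contributes a summand $\ZZ$ or $\ZZ/2$ to $H_n(X)$. This settles the case $r=0$.

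Suppose that $Z$ is connected. Since $\tM$ is orientable, $\nu$ is orientable if and only if $\tL$ is, and in that case the claims are clear. Otherwise $H_1(Z;\ZZ/2)\ne0$, so $r=1$, and $H_1(Z,*\,;\ZZ^\nu)$ maps onto the kernel of $\ZZ\to\ZZ/2$.
\end{proof}

\section{Meridians}

\subsection{The Goodwillie tower of a sphere}
Let $P_w$ be the $w$-th Taylor approximation of the identity functor of based spaces, and put $R_wY=\hofiber[Y\to P_wY]$. By \cite{Go3} there are natural fibration sequences
\begin{equation}\label{eqn-layer}
P_wY\to P_{w-1}Y\to\Omega^\infty\Sigma\DD_wY,\qquad \DD_wY=(\partial_w\wedge Y^{\wedge w})_{h\Sigma_w}.
\end{equation}
The spectrum $\partial_w$ is a wedge of $(w-1)!$ spheres of dimension $1-w$, and its homology is $\Lie(w)\otimes\sgn$ as a $\Sigma_w$-module \cite{Jo,AM,Ch}. Here $\Lie(w)$ is the multilinear part of the free Lie ring on $w$ generators. It is free of rank one over $\ZZ[\Sigma_{w-1}]$.

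If $Y$ is $(n-1)$-connected, then $\DD_wY$ begins in degree $\ge\beta_{w-1}\ge1$. In particular all $P_wY$ are connected. For $w=k$ the bottom group is
\begin{equation}\label{eqn-bottom}
\pi_\beta\DD_kY\cong\big(A\otimes H_n(Y)^{\otimes k}\big)_{\Sigma_k},\qquad A:=\Lie(k)\otimes\sgn^{n+1}.
\end{equation}

We need the following results of Arone and Mahowald \cite[Thms.~3.13, 3.16 and \S4]{AM}. For $p=2$ see also \cite[Thm.~1.5.1]{Be}.
\begin{itemize}
\item[-] Suppose that $n$ is odd or $p=2$. Then $\DD_wS^n$ is $p$-locally trivial unless $w$ is a power of $p$. The mod $p$ homology of $\DD_{p^a}S^n$ has a basis of completely inadmissible words of length $a$. The lowest of these has degree
\[ n+\sum_{i=0}^{a-1}\big(p^i(p-1)(n+1)-2\big)=p^a(n+1)-2a-1. \]
\item[-] For even $n$ there is a cofibration sequence $\Sigma\DD_wS^{n-1}\to\DD_wS^n\to\DD_{w/2}S^{2n-1}$, in which the last term is zero if $w$ is odd.
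\end{itemize}
At an odd prime, at most one outer term of that sequence is nontrivial. It follows that \emph{$d_w$ is the lowest degree in which $\DD_wS^n$ has nonzero homotopy}. For $w\ge3$ with $d_w<\infty$, the homotopy groups are finite $p$-groups, where $p$ is the prime in the definition of $d_w$.

\begin{lem}\label{lem-sphere}
The map $S^n\to P_jS^n$ has connectivity exactly $\sigma_j$.
\end{lem}

\begin{proof}
We have $S^n\simeq\holim_wP_wS^n$; for $n=1$ this is due to Arone and Kankaanrinta \cite{AK}. So $R_jS^n$ is the homotopy limit of the spaces $E_w=\hofiber[P_wS^n\to P_jS^n]$. The layers of this tower are $\Omega^\infty\DD_wS^n$ for $w>j$, and $d_w\to\infty$. Hence $R_jS^n$ has no homotopy below degree $\sigma_j$, and $\pi_{\sigma_j}R_jS^n$ maps onto every $\pi_{\sigma_j}E_w$.

Take the least $w>j$ with $d_w=\sigma_j$. If $w=j+1$, then $\pi_{\sigma_j}E_w\ne0$ and we are done. Otherwise $j\ge2$, and $\DD_wS^n$ is $p$-primary for some prime $p$. By inspection, $d_v$ increases strictly along the indices $v\ge3$ belonging to that prime. So the homotopy groups of $E_{w-1}$ are finite of order prime to $p$. Therefore the nonzero $p$-group $\pi_{\sigma_j}\DD_wS^n$ injects into $\pi_{\sigma_j}E_w$.
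\end{proof}

\subsection{A relative estimate and a vanishing lemma}

\begin{lem}\label{lem-rel}
Let $f\colon Y\to Y'$ be an $s$-connected map of $(n-1)$-connected based spaces, where $s\ge n-1\ge0$. Then $R_jY\to R_jY'$ is $(s+j(n-1))$-connected.
\end{lem}

When $Y$ is a point, this is Goodwillie's estimate that $Y'\to P_jY'$ is $\beta_j$-connected.

\begin{proof}
We use \cite[Thm.~2.5]{Go2}. It concerns a cube indexed by the subsets of a finite set $I$, whose initial $T$-face is $\kappa(T)$-cocartesian for each nonempty $T\subset I$, with $\kappa$ monotone. Such a cube is $d$-cartesian, where $d$ is the minimum of $1-|I|+\sum_\alpha\kappa(T_\alpha)$ over the partitions $\{T_\alpha\}$ of $I$.

Apply this to the $(j+2)$-cube formed by the maps of joins $Y*U\to Y'*U$ for $U\subset\{0,\dots,j\}$. Call the extra direction $f$. We can take
\[ \kappa(\{i\})=n,\qquad \kappa(\{f\})=s,\qquad \kappa(\{i,f\})=s+1, \]
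and $\kappa=\infty$ otherwise. The minimum is $1-(j+2)+(s+1)+jn=s+j(n-1)$. Thus the square formed by $f$ and the maps $Y\to\holim_{U\ne\emptyset}Y*U$ and $Y'\to\holim_{U\ne\emptyset}Y'*U$ is $(s+j(n-1))$-cartesian.

The functor $P_j$ is the homotopy colimit of the iterates of this construction. The square comparing the $i$-th iterate with the next is a homotopy limit, over a product of $i$ punctured $(j+1)$-cubes, of the squares just considered for the maps $f*U_1*\dots*U_i$. These are $(s+i)$-connected maps of $(n+i-1)$-connected spaces. The homotopy limit loses at most $ij$ in connectivity. So that square is $(s+i+j(n-1))$-cartesian. Now compose the squares and pass to the colimit.
\end{proof}

For a homotopy functor $E$, let $\cross_kE(Y_1,\dots,Y_k)$ be the total homotopy fiber of the cube $S\mapsto E(\bigvee_{i\notin S}Y_i)$. This cube has compatible sections. So $\pi_*\cross_kE$ is the subgroup of $\pi_*E(\bigvee_iY_i)$ annihilated by each of the $k$ maps which collapse one summand. Since $P_j$ is $j$-excisive, $\cross_wR_j\simeq\cross_w\mathrm{id}$ for all $w>j$.

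In particular, Whitehead products of length greater than $j$ lift to $R_j$; compare \cite{CS}. The next lemma says that on spheres these lifts usually vanish.

\begin{lem}\label{lem-fold}
If $n\ge2$ and $\sigma_j>\beta_j$, then the map $\cross_kR_j(S^n,\dots,S^n)\to R_jS^n$ induced by the fold map is zero on all homotopy groups.
\end{lem}

\begin{proof}
By Hilton's theorem \cite{Hi}, each element of $\pi_*(\bigvee_kS^n)$ is uniquely a sum of composites $\omega\circ\gamma_\omega$, where $\omega$ runs through the basic Whitehead products. The homotopy of the cross effect consists of the sums in which every $\omega$ involves all $k$ spheres. So it suffices to show that each such $\omega$, viewed in $\pi_*\cross_kR_j$, maps to zero.

Let $w\ge k$ be the length of $\omega$. Its degree is $\beta_{w-1}$. It is the image of a multilinear Whitehead product $\omega'$ under the map $\bigvee_wS^n\to\bigvee_kS^n$ given by a surjection of the indexing sets. That surjection induces maps $\cross_wE\to\cross_kE$, natural in $E$ and compatible with folding. Now $\omega'$ lies in the homotopy of
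\[ \cross_wR_{w-1}\simeq\cross_wR_j\simeq\cross_w\mathrm{id}. \]
Hence the image of $\omega$ in $\pi_*R_jS^n$ comes from $\pi_{\beta_{w-1}}R_{w-1}S^n$. By (\ref{eqn-sigma}) the hypothesis implies $\sigma_{w-1}>\beta_{w-1}$. So this group is zero by lemma~\ref{lem-sphere}.
\end{proof}

\subsection{The Goodwillie tower of the homotopy fiber}

\begin{prop}\label{prop-P}
The connectivity of $X\to P_jX$ is $\min\{\beta_j+q,\sigma_j\}$, except in case \textup{(a)} of theorem~\textup{\ref{thm-main}}, where it is $\beta_2+1$.
\end{prop}

\begin{proof}
By lemma~\ref{lem-rel},
\begin{equation}\label{eqn-R}
R_jS^n\lra R_jX\quad\text{is $(\beta+q-1)$-connected.}
\end{equation}
With lemma~\ref{lem-sphere} this shows that the connectivity is at least $\mu:=\min\{\beta+q,\sigma_j\}$. This lower bound is nondecreasing in $j$, so $X\to P_kX$ is also $\mu$-connected. By (C2), the connectivity of $X\to P_jX$ equals $\mu$ whenever $\pi_\mu\DD_kX\ne0$.

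We record a calculation for $1\le r<\infty$. The cofiber of $\DD_wS^n\to\DD_wX$ begins in degree $\ge\beta_{w-1}+r$. By lemma~\ref{lem-X} and the K\"unneth theorem, the lowest homology group of $(X^{\wedge k},S^{kn})$ with coefficients in $\Lambda$ is $\Ind_{\Sigma_{k-1}}^{\Sigma_k}H$, up to the sign twist which we have put into $A$. It lies in degree $kn+r$. Since $A$ is free of rank one over $\ZZ[\Sigma_{k-1}]$,
\begin{equation}\label{eqn-relD}
H_{\beta+r}(\DD_kX,\DD_kS^n;\Lambda)\cong(A\otimes H)_{\Sigma_{k-1}}\cong H\ne0.
\end{equation}
There are now four cases.

\smallskip
\emph{Case 1: $r=0$ or $\sigma_j=\beta$.} Here $\mu=\beta$, and we use (\ref{eqn-bottom}). If $r=0$, then $H_n(X)$ maps onto $(\ZZ/2)^2$. Projecting to the tensors in which the second basis element occurs exactly once, we get a surjection from $\pi_\beta\DD_kX$ to $(A/2)_{\Sigma_{k-1}}=\ZZ/2$. If $j\le1$, then $A$ has rank one and $\pi_\beta\DD_kX$ again maps onto $\ZZ/2$.

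It remains to consider $r\ge1$, $j=2$ and $c$ odd. Then $\pi_\beta\DD_3X=\pi_\beta\DD_3S^n\otimes\Lambda$, and $\pi_\beta\DD_3S^n$ is a nonzero $3$-group. So we are done if $\Lambda=\ZZ$. If $\Lambda=\ZZ/2$ we are in case (a). Then $\pi_\beta\DD_3X=0$. But $\pi_{\beta+1}\DD_3X\ne0$ by (\ref{eqn-relD}), because $r=1$ and $\DD_3S^n$ has no mod $2$ homology. As $n\ge2$, the map $X\to P_3X$ is $(\beta+1)$-connected. So the connectivity of $X\to P_2X$ is exactly $\beta+1$.

\smallskip
\emph{Case 2: $q=r\ge1$ and $\sigma_j\ge\beta+q$.} Here $\mu=\beta+r$. Both $\DD_kS^n$ and the cofiber of $\DD_kS^n\to\DD_kX$ begin in degree $\ge\mu$. So $\pi_\mu\DD_kX$ maps onto $\pi_\mu$ of the cofiber, which is nonzero by (\ref{eqn-relD}).

\smallskip
\emph{Case 3: $q<r$ and $\sigma_j\ge\beta+q$.} Here $n=1$ and $\mu=q+1$. The maps $\DD_wS^1\to\DD_wX$ are $r$-connected, and therefore so is $P_jS^1\to P_jX$. Hence $S^1\to P_jS^1\to P_jX$ is $(q+1)$-connected. If $X\to P_jX$ were $(q+2)$-connected, then $\iota$ would be $(q+1)$-connected by (C1). This contradicts the definition of $q$.

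\smallskip
\emph{Case 4: $\beta<\sigma_j<\beta+q$.} Here $\mu=\sigma_j$, $q\ge2$ and $\Lambda=\ZZ$. By lemma~\ref{lem-sphere} it suffices to show that $\pi_\mu R_jS^n\to\pi_\mu R_jX$ is injective. If $n=1$, this holds because $S^1=K(\ZZ,1)$ is a homotopy retract of $X$. If $\mu<\beta+q-1$, it holds by (\ref{eqn-R}).

Suppose then that $n\ge2$ and $\mu+1=\beta+q=\beta+r$. Using $\iota$ on the first $j$ wedge summands we obtain a map of pairs
\begin{equation}\label{eqn-pairs}
\big(\cross_kR_j(S^n,\dots,S^n,X),\ \cross_kR_j(S^n,\dots,S^n)\big)\lra(R_jX,\ R_jS^n).
\end{equation}
We claim that it is onto on $\pi_{\mu+1}$. The spaces involved are simply connected, so the Goodwillie towers converge with connectivity tending to infinity. Their layers are given by $\cross_k\DD_w$ on the left and by $\DD_w$ on the right, for $w\ge k$. On both sides the relative homotopy of the $w$-th layer vanishes below degree $\beta_{w-1}+r$. On the left this is because $\cross_k\DD_w$ is a natural summand of $\DD_w$ applied to the wedge. For $w>k$ we have $\beta_{w-1}+r>\mu+1$, so only the layer $w=k$ contributes to $\pi_{\mu+1}$. Since $\cross_k\DD_k(Y_1,\dots,Y_k)\simeq\partial_k\wedge Y_1\wedge\dots\wedge Y_k$, the map on $\pi_{\mu+1}$ is the projection $A\otimes H\to(A\otimes H)_{\Sigma_{k-1}}$. This proves the claim.

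By lemma~\ref{lem-fold}, the map between the second terms of the pairs in (\ref{eqn-pairs}) is zero on homotopy groups. Therefore the boundary map $\pi_{\mu+1}(R_jX,R_jS^n)\to\pi_\mu R_jS^n$ is zero, which gives the required injectivity.
\end{proof}

\section{Comparing the two towers}

\subsection{Passing to manifold calculus}
Let $\sO j$ be the discrete poset of open subsets of $L$ which are diffeomorphic to a disjoint union of at most $j$ copies of $\RR^\ell$. For a contravariant functor $E$ from $\sO j$ to spaces or spectra, write
\[ T_jE=\holim_{U\in\sO j}E(U). \]
Call $E$ \emph{isotopy invariant} if it takes inclusions which are bijective on $\pi_0$ to weak equivalences.

For open $V\subset L$ let $F(V)=\holim_C\,(M\smin C)$, where $C$ runs through the compact subsets of $V$. It is shown in \cite[\S1.2, \S1.3]{TW}, by arguments which do not involve the codimension, that $F$ is isotopy invariant and that $\eta_j$ is equivalent to $F(L)\to T_jF$. Put
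\[ G_C=\hofiber_b\,[\,M\smin C\to M\,],\qquad G(V)=\holim_{C\subset V}G_C. \]
These are based spaces, and $G(L)\simeq X$. Since $\sO j$ has a least element, $T_j$ of the constant functor $M$ is equivalent to $M$. Taking homotopy fibers over the connected space $M$, we get
\begin{equation}\label{eqn-fiberwise}
\conn(\eta_j)=\conn(X\to T_jG).
\end{equation}

\begin{lem}\label{lem-finite}
On isotopy invariant functors, $T_j$ lowers the connectivity of natural transformations by at most a constant depending on $L$ and $j$. On isotopy invariant functors to spectra, it commutes with smashing with a spectrum and with homotopy orbits.
\end{lem}

\begin{proof}
By \cite[\S3, \S4]{We}, the extension $E^!(V)=\holim_{U\in\sO j,\,U\subset V}E(U)$ is polynomial of degree $\le j$. That is, for pairwise disjoint closed subsets $K_0,\dots,K_j$ of $V$, the value $E^!(V)$ is the homotopy limit of the punctured cube formed by the $E^!(V\smin\bigcup_{i\in S}K_i)$, $S\ne\emptyset$. For spectra, apply this to the functors $\Omega^\infty\Sigma^iE$.

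Consider the class of open sets $V$ for which $E\mapsto E^!(V)$ has the stated properties. It contains $\sO j$. It contains $V$ if it contains all terms of one such punctured cube, since that homotopy limit is finite. Now argue as in \cite[\S5]{We}. Taking the $K_i$ to be components shows that the class contains all finite disjoint unions of open disks. Taking them to be parallel cocores of a handle of highest index shows, by induction on that index and on the number of such handles, that it contains $L$.
\end{proof}

\subsection{The layers as section spectra}
We use Poincar\'e duality in the following form; compare \cite[ch.~19]{MS}. Let $N$ be a smooth manifold without boundary, $\sF$ a parametrized spectrum on $N$, and $D\subset N$ a compact subcomplex of a smooth triangulation. Write $\mathbf H$ for homology spectra and $\Gamma$ for section spectra. The maps $\mathbf H(N,N\smin D;\sF)\to\mathbf H(N,N\smin x;\sF)$ for $x\in D$ assemble to a natural equivalence
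\begin{equation}\label{eqn-PD}
\mathbf H(N,N\smin D;\sF)\simeq\Gamma(D;S^{TN}\wedge\sF).
\end{equation}
Indeed this is clear for a simplex, and both sides satisfy Mayer--Vietoris in $D$.

Let $\sE$ be the parametrized spectrum on $L$ with fibers
\[ \sE_x=\Sigma^\infty G_{\{x\}}\simeq S^{T_xM-1}\wedge(Z_x)_+\,. \]
The fibers begin in degree $\ge m-1$. For $D\subset L^w$ let $\Gamma(D)$ be the spectrum of sections over $D$ of the $w$-fold external smash power of $\sE$. Let $L^w_j\subset L^w$ be the space of $w$-tuples with at most $j$ distinct entries. The next lemma is a variant of the description of Taylor approximations by fat diagonals in \cite[\S7]{We}.

\begin{lem}\label{lem-sections}
The map $\DD_wX\to T_j(\DD_wG)$ is equivalent to the restriction map
\[ \big(\partial_w\wedge\Gamma(L^w)\big)_{h\Sigma_w}\lra\big(\partial_w\wedge\Gamma(L^w_j)\big)_{h\Sigma_w}. \]
\end{lem}

\begin{proof}
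The inclusions $G_C\to G_{\{x\}}$ for $x\in C$ give a natural map $\Sigma^\infty G_C\to\Gamma(C)$. It is an equivalence when $C$ is a compact submanifold of $L$, possibly with boundary. This follows from (\ref{eqn-PD}) with $N=M$, because $\Sigma G_C$ is the homotopy cofiber of $Q|_{M\smin C}\to Q$.

For $V=L$ or $V\in\sO j$ we obtain natural maps
\[ \Sigma^\infty G(V)\lra\holim_{C\subset V}\Sigma^\infty G_C\lra\holim_{C\subset V}\Gamma(C)\simeq\Gamma(V). \]
They are equivalences, since $V$ has a cofinal sequence of compact submanifolds $C$ along which all the maps between the $G_C$ are equivalences. As $V$ has finite homotopy type, we deduce natural $\Sigma_w$-equivariant equivalences $\Sigma^\infty G(V)^{\wedge w}\simeq\Gamma(V^w)$. By lemma~\ref{lem-finite}, it remains to identify $\holim_{U\in\sO j}\Gamma(U^w)$ with $\Gamma(L^w_j)$ under $\Gamma(L^w)$.

Put $U^w_j=U^w\cap L^w_j$. Contracting the components of $U\in\sO j$ to points gives a deformation retraction of $U^w$ onto a finite subset of $U^w_j$, and it preserves $U^w_j$. So $U^w_j\to U^w$ is a homotopy equivalence. The sets $U^w_j$ are open in $L^w_j$. For each $x\in L^w_j$, the poset of those $U\in\sO j$ with $x\in U^w_j$ is nonempty and codirected, hence has contractible nerve. By Lurie's Seifert--van Kampen theorem \cite[Thm.~A.3.1]{Lu}, this condition implies $\hocolim_UU^w_j\simeq L^w_j$. Finally, $\Gamma$ takes homotopy colimits of spaces over $L^w$ to homotopy limits.
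\end{proof}

Let $\JJ$ be the homotopy fiber of $\DD_kX\to T_j(\DD_kG)$.

\begin{prop}\label{prop-compare}
The map $P_jX\to T_j(P_jG)$ is a weak equivalence. In the resulting sequence of spaces under $X$,
\[ T_jG\lra T_j(P_kG)\lra P_jX, \]
the first map is $(\beta+\ell+1)$-connected and the second is $(\beta+\ell)$-connected. The homotopy fiber of $P_kX\to T_j(P_kG)$ is $\Omega^\infty\JJ$.
\end{prop}

\begin{proof}
The functor $T_j$ preserves the fibration sequences (\ref{eqn-layer}). For $w\le j$ we have $L^w_j=L^w$. So the first statement follows from lemma~\ref{lem-sections} by induction on $w$. The last statement then follows from (\ref{eqn-layer}) with $w=k$.

For $w\ge k$ the space $L^w_j$ is a finite complex of dimension $\le j\ell$. By lemma~\ref{lem-sections}, $T_j(\DD_wG)$ begins in degree at least
\[ (1-w)+w(m-1)-j\ell=\beta+\ell+(w-k)(m-2). \]
So the connectivity of $T_j(P_wG)\to T_j(P_{w-1}G)$ is at least this number. Note that $m\ge3$. For $U\in\sO j$ the space $G(U)$ is therefore simply connected, and $G(U)\to P_wG(U)$ is $(w+2)$-connected. By lemma~\ref{lem-finite}, the connectivity of $T_jG\to T_j(P_wG)$ tends to infinity with $w$. The two estimates follow.
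\end{proof}

\section{Diagonals}\label{sec-diag}

\subsection{A homology calculation}
Throughout this subsection we assume
\begin{equation}\label{eqn-assume}
r\ge\ell\qquad\text{and}\qquad\sigma_j\ge\beta+\ell.
\end{equation}
Then $k\ge3$ and $\tL$ is connected. Also $\tL$ is orientable: either $\ell=1$, or $H_1(\tL)$ is a quotient of $H_1(Z)=0$. So $\nu$ is orientable over $Z$.

Let $\Conf_k(L)=L^k\smin L^k_j$ be the ordered configuration space and let $W\subset Z^k$ be its preimage. A subscript $h$ will denote homotopy orbits for $\Sigma_k$. Apply (\ref{eqn-PD}) with $N=L^k$, taking for $\sF$ the external smash power of $x\mapsto S^{\nu_x-1}\wedge(Z_x)_+$. This identifies the homotopy fiber of $\Gamma(L^k)\to\Gamma(L^k_j)$, equivariantly, with the Thom spectrum of $(\nu-1)^{\times k}$ over $W$. Lemma~\ref{lem-sections} and the Thom isomorphism now give
\begin{equation}\label{eqn-J}
H_{\beta+i}(\JJ)\cong H_i(W_h;A).
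\end{equation}

\begin{lem}\label{lem-diag}
Under the assumptions \textup{(\ref{eqn-assume})} we have $H_{\ell-1}(W_h;A)\ne0$, unless $j=2$, $L\cong S^2$ and $M$ is $2$-connected. In that case the lowest nonzero group $H_i(W_h;A)$ is the one with $i=2$.
\end{lem}

\begin{proof}
Write $\Pi=\pi_1M$ and consider the exact sequence
\begin{equation}\label{eqn-les}
H_\ell(W_h;A)\to H_\ell(Z^k_h;A)\xrightarrow{\ \delta\ }H_\ell(Z^k_h,W_h;A)\to H_{\ell-1}(W_h;A)\to H_{\ell-1}(Z^k_h;A).
\end{equation}

\emph{Step 1: $k\ge5$ or $\Pi\ne1$.} We show that $\delta$ is not rationally surjective. For $s<t$ and $g\in\Pi$, the equation $x_t=gx_s$ defines a connected, coorientable, properly embedded submanifold of $\tL^k$ of codimension $\ell$. These submanifolds form a locally finite family, and $W$ is the preimage of the complement of their union. Intersection numbers with them define an equivariant homomorphism
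\[ \theta\colon H_\ell(Z^k,W)\lra\Ind_{\Sigma_2\times\Sigma_{k-2}}^{\Sigma_k}B. \]
Here $B$ is free abelian of rank $|\Pi|$, and $\Sigma_{k-2}$ acts trivially on it. The map $\theta$ is onto, because a small normal disk at a general point of one submanifold meets none of the others and lifts to $Z^k$.

Since $r\ge\ell$, we have $H_\ell(Z^k)=\Ind_{\Sigma_{k-1}}^{\Sigma_k}H_\ell(Z)$. On this module $\theta$ factors through $\Ind_{\Sigma_{k-1}}^{\Sigma_k}H_\ell(\tL)$. Tensor with $A\otimes\QQ$ and take coinvariants. We find that the rationalized target of $\delta$ maps onto
\begin{equation}\label{eqn-quot}
\big(A_{\Sigma_{k-2}}\otimes B\big)_{\Sigma_2}\otimes\QQ,
\end{equation}
and that the composite with $\delta$ factors through $H_\ell(\tL;\QQ)$, which has dimension at most $1$.

The vector space $A_{\Sigma_{k-2}}\otimes\QQ$ has dimension $k-1$. It is the part of multidegree $(k-2,1,1)$ in the free graded Lie algebra over $\QQ$ on generators $x,y,z$ of degree $n-1$. By the Jacobi identity it is spanned by the elements
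\[ u_a=[\ad_x^a\,y,\ \ad_x^{k-2-a}z],\qquad 0\le a\le k-2, \]
which therefore form a basis. The generator of $\Sigma_2$ takes $u_a$ to $\pm u_{k-2-a}$. So this space contains $\lfloor(k-1)/2\rfloor$ copies of the regular representation of $\Sigma_2$. The dimension of (\ref{eqn-quot}) is consequently at least $\lfloor(k-1)/2\rfloor\cdot|\Pi|\ge2$. Hence $\delta$ is not onto.

\smallskip
In the remaining steps $M$ is simply connected and $k\in\{3,4\}$. Then $\ell\le2$ by (\ref{eqn-sigma}) and (\ref{eqn-assume}). The manifold $L=\tL$ is connected, and $H_1(L)=0$ if $\ell=2$. So $L$ is $S^1$ or $S^2$. Note also that $A_{\Sigma_k}=\pi_\beta\DD_kS^n=0$.

\smallskip
\emph{Step 2: $L=S^1$.} The components of $W$ correspond to the cyclic orderings of $k$ letters. So $H_0(W_h;A)=A_{\ZZ/k}$. Since $k$ is a power of a prime $p$, the nonzero module $A/p$ has nonzero coinvariants under the $p$-group $\ZZ/k$. Therefore $H_0(W_h;A)\ne0$.

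\smallskip
\emph{Step 3: $L=S^2$ and $k=4$.} Here $W$ is connected, so $H_0(W_h;A)=0$. It is therefore enough to show that $H_1(W_h;A/2)\ne0$.

Let $V_4\subset\Sigma_4$ be the normal subgroup of order $4$. The cross ratio is an equivariant fiber bundle $\Conf_4(S^2)\to\CC\smin\{0,1\}$ with connected fibers, where $\Sigma_4$ acts on the base through $\Sigma_4/V_4=\Sigma_3$. The quotient orbifold of the base by $\Sigma_3$ is a plane with cone points of orders $2$ and $3$. So we get a map
\[ W_h\lra(\CC\smin\{0,1\})_{h\Sigma_3}\simeq K(\ZZ/2,1)\vee K(\ZZ/3,1). \]
Its homotopy fiber is connected, and the fundamental group of that fiber has image $V_4$ in $\Sigma_4$. Put $A'=(A/2)_{V_4}$. By the Serre spectral sequence, $H_1(W_h;A/2)$ maps onto the first homology group of the wedge with coefficients in $A'$. By Mayer--Vietoris, this in turn maps onto the kernel of
\[ A'\lra A'_{\ZZ/2}\oplus A'_{\ZZ/3}. \]

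Now $A'\ne0$ because $V_4$ is a $2$-group, whereas $A'_{\Sigma_3}=0$. The mod $2$ vector space $A'_{\ZZ/3}$ has zero coinvariants under the quotient group $\ZZ/2$, so it is zero. The map $A'\to A'_{\ZZ/2}$ is not injective. Otherwise one transposition, and hence all of $\Sigma_3$, would act trivially on $A'$. So the kernel is nonzero.

\smallskip
\emph{Step 4: $L=S^2$ and $k=3$.} Again $H_0(W_h;A)=0$. By (\ref{eqn-assume}) the codimension is even, so $d_3=\beta+2$. Since $H_i(\Sigma_3;A)=H_{\beta+i}(\DD_3S^n)$, this group is zero for $i\le1$, and finite and nonzero for $i=2$.

The space $Z^3$ is connected, has $H_1=0$, and has a $\Sigma_3$-fixed point. Hence $H_1(Z^3_h;A)=0$. Also $H_2(Z^3_h;A)$ is generated by a direct summand $H_2(\Sigma_3;A)$ and by the image of $(A\otimes H_2(Z^3))_{\Sigma_3}\cong H_2(Z)$.

The pair $(L^3,\Conf_3(L))$ is $1$-connected and $Z\to L$ has connected fibers. Therefore
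\[ H_2(Z^3,W)\cong H_2(L^3,\Conf_3(L))\cong H^4(L^3_2). \]
This has one infinite cyclic summand for each of the three diagonals, so it is induced from a rank one module over $\Sigma_2$. As $A$ is free of rank one over $\ZZ[\Sigma_2]$, the target of $\delta$ is $\ZZ$. In particular $\delta$ annihilates $H_2(\Sigma_3;A)$. By (\ref{eqn-les}) it follows that $H_2(W_h;A)\ne0$, and that $H_1(W_h;A)$ is the cokernel of the composite
\[ H_2(Z)\lra H_2(L)\cong\big(A\otimes H_2(L^3)\big)_{\Sigma_3}\lra\big(A\otimes H_2(L^3,\Conf_3(L))\big)_{\Sigma_3}\cong\ZZ. \]

Since $\Conf_3(S^2)\simeq SO(3)$, the cokernel of the second arrow is $(A\otimes\ZZ/2)_{\Sigma_3}=0$. So that arrow is an isomorphism $\ZZ\to\ZZ$. The Serre exact sequence
\[ H_2(Z)\to H_2(L)\to H_2(M)\to H_1(Z)=0 \]
now gives $H_1(W_h;A)\cong H_2(M)$. This vanishes precisely when $M$ is $2$-connected.
\end{proof}

\subsection{Putting the estimates together}

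\begin{proof}[Proof of theorem~\ref{thm-main}]
By (\ref{eqn-fiberwise}) we may replace $\eta_j$ by $\eta\colon X\to T_jG$. Let $\mu$ be the connectivity of $X\to P_jX$, which is given by proposition~\ref{prop-P}. By proposition~\ref{prop-compare}, the map $T_jG\to P_jX$ is $(\beta+\ell)$-connected.

Suppose first that $\mu\le\beta+\ell-1$. Then $\eta$ is $\mu$-connected by (C1). It is not $(\mu+1)$-connected, since otherwise $X\to P_jX$ would be. So $\conn(\eta)=\mu$, as claimed. This covers case (a), where $\mu=\beta+1$ and $\ell\ge2$. It does not include case (b), where $\mu=\beta+2$ and $\ell=2$.

Suppose now that $\mu\ge\beta+\ell$. Then $q\ge\ell$ and $\sigma_j\ge\beta+\ell$. So (\ref{eqn-assume}) holds, and the minimum in the theorem is $\beta+\ell-1$. By (C1) the map $\eta$ is $(\beta+\ell-1)$-connected. Consider the commutative square
\[
\begin{array}{ccc}
X & \xrightarrow{\ \eta\ } & T_jG\\[1mm]
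\big\downarrow & & \big\downarrow\\[1mm]
P_kX & \xrightarrow{\ \lambda\ } & T_j(P_kG).
\end{array}
\]
The left-hand map is $(\beta+\ell)$-connected by proposition~\ref{prop-P}. The right-hand map is $(\beta+\ell+1)$-connected by proposition~\ref{prop-compare}. By that proposition, (\ref{eqn-J}) and the Hurewicz theorem, $\conn(\lambda)-\beta$ is the lowest degree in which $H_*(W_h;A)$ is nonzero.

Outside case (b), lemma~\ref{lem-diag} shows that $\lambda$ is not $(\beta+\ell)$-connected. By (C2) neither is $\eta$, and so $\conn(\eta)=\beta+\ell-1$.

In case (b), the lemma gives $\conn(\lambda)=\beta+\ell$. Then $\eta$ is $(\beta+\ell)$-connected by (C1), and it is not $(\beta+\ell+1)$-connected by (C2).
\end{proof}

\subsection{Occupants in a disk bundle}
Let $N\to L$ be a smooth disk bundle of fiber dimension $c\ge2$ on a closed connected manifold of dimension $\ell\ge1$. In \cite[\S2.1]{TW} the occupants are allowed to move in all of $N\smin\partial N$, and the functor $\Psi(V)=N\smin V$ is used to approximate $\partial N$. The estimate $\beta_j$ of \cite[Thm.~2.1.1]{TW} can now be replaced by an equality.

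\begin{cor}
For every $j\ge0$, the map $\partial N\to\holim\,\Psi|_{\sP j(N\smin\partial N)}$ has connectivity exactly $\min\{(j+1)(c-2)+\ell,\ \sigma_j\}$.
\end{cor}

\begin{proof}
Embed $L$ in $M=N\smin\partial N$ by a smooth section. The reduction in \cite[\S2.2]{TW}, which is valid for any fiber dimension, identifies the map with $\eta_j$. Here $\iota$ is a weak equivalence, so $q=\infty$. Case (a) does not occur because $\tL$ is simply connected. Case (b) does not occur because $M\simeq L$.
\end{proof}

\begin{rem}
Theorem~\ref{thm-main} covers every $L$ of positive dimension to which the estimate of \cite[Thm.~1.1.1]{TW} applies, and codimension $2$ as well. It says nothing about codimension $1$. There $X$ is disconnected and the spectra $\DD_wX$ can have homotopy in negative degrees, so the arguments above do not apply. We leave the value of $\conn(\eta_j)$ open in that case.
\end{rem}

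\end{document}
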